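# Lossy catalytic space: a short elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Folkertsma, Mertz, Speelman and Tupker proved that allowing $e\le c^{1-\Omega(1)}$ errors on a catalytic tape of length $c$ is equivalent to having $\Theta(e\log c)$ extra bits of work space. We give a short, self-contained proof. To repair errors, we remember a residue of the Gödel number of the tape. To gain space, we back up one part of the tape inside the other by flipping a few bits, and then use the backed-up part as ordinary work space.

## 1. The theorem and its known proofs

A *catalytic machine* [1] has a read-only input, a work tape of $s$ bits, initially zero, and a catalytic tape of $c$ bits with arbitrary initial content $\tau$. For every $\tau$, it must halt with the correct answer and with $\tau$ on the catalytic tape. Such machines define $\mathsf{CSPACE}[s,c]$. Allowing the final tape to differ from $\tau$ in at most $e$ cells gives $\mathsf{LCSPACE}[s,c,e]$ [2, 3].

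Parameters are functions of the input length. As usual they are constructible, so a machine can compute them within its work space before it starts. Logarithms are base 2, and we assume $c\ge2$ and $e\ge1$.

**Theorem** (Folkertsma, Mertz, Speelman and Tupker [3]). *Let $s\ge\log c$, and let $e\le c^{1-1/r}$ for a constant integer $r\ge 1$. Then*

$$\mathsf{CSPACE}\bigl[s+\tfrac1r e\log c,\ c\bigr]\ \subseteq\ \mathsf{LCSPACE}[O(s),O(c),e]\ \subseteq\ \mathsf{CSPACE}[O(s+e\log c),O(c)] \tag{1}$$

*and*

$$\mathsf{LCSPACE}[O(s),O(c),O(e)]\ =\ \mathsf{CSPACE}[O(s+e\log c),O(c)]. \tag{2}$$

In [3] this is written $\mathsf{LCSPACE}[s,c,e]=\mathsf{CSPACE}[\Theta(s+e\log c),\Theta(c)]$. The two inclusions proved there amount to (2). Form (1) keeps the error bound exactly $e$.

### Previous proofs

Three ways of **removing errors** are known.

- The main proof in [3] uses BCH codes. It develops space-efficient finite field arithmetic, determinants, linear system solving and algebraic decoding.
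- An appendix of [3] makes the machine reversible, using a cited Euler tour theorem, and counts the start configurations it passes. This has a better constant, but applies only to deterministic machines.
- Gupta, Jain, Sharma and Tewari [2] search for a prime that hashes a Hamming ball around $\tau$ injectively. Such a prime exists by the Fredman–Komlós–Szemerédi lemma. A second search, over error patterns, restores the tape. They treat constant $e$, but their argument extends to general $e$.

To **gain space from errors**, [3] keeps the extra work tape in encoded form, as the Hamming syndromes of additional catalytic blocks. Every read and write goes through the encoding. A cleanup phase and a parity argument over the whole run then show that the accumulated flips cancel.

These descriptions follow the arXiv versions. I know of no later simplification; the recent paper [4] quotes the theorem from [3].

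### What is new

The contribution is a simpler proof of each direction.

- **Lemma 1** removes errors with one explicit fingerprint. It works because a fraction with small numerator and denominator is determined by its residue. It needs no linear algebra, reversibility, hashing lemma or search for a hash function.
- **Lemma 2** gains space by encoding a *backup* instead of the working memory. The backup is written once and read once, so encoded memory accesses and the cancellation argument disappear. So do the additional blocks: the backup is stored in the simulated machine's own catalytic tape, which that machine has promised to restore.

The ingredients are known. The outline "fingerprint, run, repair" is that of [2, 3]. The product-of-primes fingerprint is the code of Brier et al. [5] (see also [6]), here with a prime power modulus and decoding by exhaustive search. The map $h$ in Lemma 2 is the Hamming syndrome, also used in [3], and storing a message in it with one flip is Crandall's matrix embedding [7]. Erasing catalytic bits that can be recomputed is familiar from compression arguments such as [8].

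The only outside fact used to prove the theorem is Chebyshev's bound $p_m=O(m\log m)$ on the $m$-th prime, and only in the weak form $\log p_m=O(\log m)$.

## 2. Space repairs errors

**Lemma 1.** $\mathsf{LCSPACE}[s,c,e]\subseteq\mathsf{CSPACE}[s+O(e\log c),\,c]$.

*Proof.* Give cell $i$ the $i$-th prime $p_i$, and put

$$G(\tau)=\prod_{i:\ \tau_i=1}p_i,\qquad B=(p_{c+1})^{e}.$$

Given a lossy machine $M$ and an initial tape $\tau$, do the following.

1. Store $g=G(\tau)\bmod B^2$.
2. Run $M$, which leaves some tape $\tau'$. Compute $g'=G(\tau')\bmod B^2$.
3. By exhaustive search, find coprime integers $1\le a,b<B$ with $ag\equiv bg'\pmod{B^2}$. Flip every cell $i$ such that $p_i$ divides $ab$, and output $M$'s answer.

*Correctness.* Let $\alpha$ be the product of the primes of the cells that changed from 0 to 1, and let $\beta$ be the product for those that changed from 1 to 0. These numbers are coprime, and they are less than $B$ because at most $e$ cells changed. Since $\alpha G(\tau)=\beta G(\tau')$, the pair $(\alpha,\beta)$ is a solution in Step 3.

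Any solution $(a,b)$ satisfies

$$a\beta g\equiv b\beta g'\equiv b\alpha g\pmod{B^2}.$$

As $g$ is coprime to $B$, we get $a\beta\equiv b\alpha\pmod{B^2}$. Both sides are positive and less than $B^2$, so they are equal. Thus $a/b=\alpha/\beta$, with both fractions in lowest terms, and $(a,b)=(\alpha,\beta)$. Step 3 therefore flips exactly the cells that changed.

*Space.* During each scan of the tape, generate the primes one at a time by trial division. Reduce modulo $B^2$ after each multiplication. Besides $M$'s work tape, we then hold a constant number of integers of $O(\log B)=O(e\log c)$ bits. ∎

## 3. Errors buy space

**Lemma 2.** *If $t2^k\le c$, then* $\mathsf{CSPACE}[s+tk,\,c]\subseteq\mathsf{LCSPACE}[s+O(\log c),\,c+tk,\,t]$.

*Proof.* For a block $X$ of $2^k$ cells, indexed by $\{0,1\}^k$, let $h(X)$ be the bitwise XOR of the indices of the cells that contain 1. Flipping cell $j$ changes $h(X)$ to $h(X)\oplus j$.

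Let $M$ be a $\mathsf{CSPACE}[s+tk,c]$ machine. Split our catalytic tape into a *front* of $c$ cells and a *back* of $tk$ cells. Cut the first $t2^k$ cells of the front into blocks $X_1,\dots,X_t$ of length $2^k$. Read the back as $k$-bit words $w_1,\dots,w_t$.

1. For each $i$, flip the cell of $X_i$ with index $h(X_i)\oplus w_i$. Now $h(X_i)=w_i$.
2. Set the back to zero. Run $M$, with the front as its catalytic tape and the back as the first $tk$ cells of its work tape.
3. Write $h(X_1),\dots,h(X_t)$ on the back, and output $M$'s answer.

*Correctness.* The machine $M$ answers correctly on every catalytic tape, and it returns the front to its state after Step 1. Hence Step 3 writes $w_1,\dots,w_t$, restoring the back. The only errors are the $t$ flips of Step 1.

*Space.* Our work tape holds the other $s$ work cells of $M$, a $k$-bit accumulator for $h$, and a constant number of counters and head positions of size $O(c)$. This is $s+O(\log c)$ bits. ∎

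## 4. Proof of the theorem

Lemma 1 gives the inclusions of $\mathsf{LCSPACE}$ in $\mathsf{CSPACE}$ in (1) and (2).

For the converse, fix an integer $K\ge1$, and put $t=Ke$ and $k=\lceil(\log c)/r\rceil$. Then

$$tk\le t2^k\le 2Ke\,c^{1/r}\le2Kc.$$

Lemma 2, with $Ks$ and $2Kc$ in place of $s$ and $c$, gives

$$\mathsf{CSPACE}\bigl[K\bigl(s+\tfrac1r e\log c\bigr),\ 2Kc\bigr]\subseteq\mathsf{LCSPACE}[O(s),\,4Kc,\,Ke].$$

Taking $K=1$ proves (1), and taking the union over all $K$ proves (2). ∎

## 5. Refinements

The proof of the theorem is complete. The same two lemmas also give the finer bounds and the extensions that accompany it in [3].

**Sharper parameters.** Lemma 1 holds for every $e$ and does not lengthen the catalytic tape, matching the BCH simulation of [3].

For the other direction, fix a rational $\varepsilon>0$ and suppose $e=o(c^{\varepsilon/(1+\varepsilon)})$. Take $t=\lfloor(1+\varepsilon)e\rfloor$ and $k=\lceil(\log c)/(1+\varepsilon)\rceil$. Then $tk\le t2^k=o(c)$ and $k+tk\ge e\log c$. Lemma 2, with $s+k$ in place of $s$, gives

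$$\mathsf{CSPACE}[s+e\log c,\,c]\subseteq\mathsf{LCSPACE}[s+O(\log c),\ (1+o(1))c,\ (1+\varepsilon)e].$$

In [3] the work space on the right is $s+\log c$, with no charge for head positions or parameters. Counted that way, ours meets the same bound on all large inputs. Step 2 uses $s+k$ bits. Steps 1 and 3, during which $M$ is not running, use $\log t+2k+O(1)\le2\log c\le s+\log c$ bits.

**Nondeterminism and randomness.** In these models the resetting guarantee holds for every witness or random string. Each of our constructions runs $M$ exactly once, from a catalytic tape that does not depend on that string. All other steps are deterministic and rely only on the resetting guarantee. Accepting witnesses and acceptance probabilities are therefore inherited from $M$. So both lemmas, and the theorem, hold for nondeterministic and randomized machines.

**Branching programs.** The arXiv version of [3] leaves the space-from-errors direction open for catalytic branching programs, because these can rewrite their whole work memory in one step. Lemma 2 does not depend on how $M$ uses its memory, so it carries over as follows.

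A catalytic branching program for $f$ with parameters $(s,c)$ has $O(2^{s+c})$ nodes and a source for each $\tau\in\{0,1\}^c$. On input $x$, the path from source $\tau$ ends at the sink labelled $(\tau,f(x))$. With $t$ errors allowed, it may end at any $(\tau',f(x))$ with $\tau'$ within Hamming distance $t$ of $\tau$.

Take an errorless program with parameters $(s+tk,c)$, where $t2^k\le c$. For a front $\sigma$, write $H(\sigma)=(h(X_1),\dots,h(X_t))$. Add a new source for each pair $(\tau,w)\in\{0,1\}^{c}\times\{0,1\}^{tk}$, leading directly to the old source $\sigma$ that Step 1 produces from $(\tau,w)$. Relabel each sink $(\sigma,b)$ as $((\sigma,H(\sigma)),b)$.

The path from $(\tau,w)$ now ends at $((\sigma,w),f(x))$, and $\sigma$ differs from $\tau$ in $t$ cells. Only $2^{c+tk}$ nodes were added, so the new program has parameters $(s,c+tk)$ and makes $t$ errors.
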